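# Historical behavior of skew products: a short proof from one harmonic function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrientos and Chavez proved that a weak arcsine law, together with an ergodicity hypothesis, forces the Birkhoff averages of a skew product with interval fibers to diverge almost everywhere. We prove both of their main theorems in half a page, using only Fatou's lemma and Fubini's theorem. The key point is that a monotone harmonic function with values in $\{0,1\}$ cannot jump at a point that moves both ways. The proof allows an arbitrary alphabet. A second short argument shows that the hypotheses of their one-step theorem already determine all limit points of the empirical measures, so their additional hypothesis on occupation times is redundant in that case.

## 1. Statements

Let $\tau$ be an ergodic measure-preserving map of a probability space $(\Omega,\mathbb P)$. Let
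$$F(\omega,x)=(\tau\omega,f_\omega(x))$$
be a measurable map of $\Omega\times[0,1]$. Write $F^n(\omega,x)=(\tau^n\omega,f^n_\omega(x))$ and
$$
e_n=e_n^{\omega,x}=\frac1n\sum_{j=0}^{n-1}\delta_{f^j_\omega(x)},
\qquad
A_n=\frac1n\sum_{j=0}^{n-1}f^j_\omega(x).
$$

Fix $0<\gamma_0<\gamma_1<1$, and put $I_0=[0,\gamma_0]$ and $I_1=[\gamma_1,1]$. For a probability measure $\nu$ on $\Omega\times[0,1]$, consider the condition
$$
\liminf_{n\to\infty}\ \nu\{e_n(I_i)\le\alpha\}<1. \tag{1}
$$

- The *pointwise fluctuation law* says that for each $\alpha\in(0,1)$ and $i\in\{0,1\}$ there is $x\in(0,1)$ such that (1) holds for $\nu=\mathbb P\times\delta_x$.
- The *skew-product fluctuation law* says that (1) holds for $\nu=\mathbb P\times\mathrm{Leb}$, for all such $\alpha$ and $i$.

We call $F$ *one-step* if $\tau$ is the shift on $(\Omega,\mathbb P)=(\mathcal A^{\mathbb N},p^{\mathbb N})$ and $f_\omega=f_{\omega_0}$. Here $(\mathcal A,p)$ may be any probability space. We use three hypotheses.

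- **(H0)** For every $x\in(0,1)$, the process $(f^n_\omega(x))_{n\ge0}$ has trivial tail $\sigma$-algebra.
- **(H1)** Every $f_\omega$ maps $(0,1)$ into itself and is nondecreasing there.
- **(H2)** For every $x\in(0,1)$, both $p\{a:f_a(x)<x\}$ and $p\{a:f_a(x)>x\}$ are positive.

No continuity is assumed. In [BC] the alphabet is countable and every letter has positive probability. In that case (H2) is exactly their condition that $f_a(x)<x<f_b(x)$ for some letters $a,b$.

These are the two main theorems of [BC].

**Theorem A.** *Let $F$ be one-step and satisfy (H0), (H1), (H2) and the pointwise fluctuation law. Then for every $x\in(0,1)$ and $\mathbb P$-almost every $\omega$,*
$$
\liminf_{n\to\infty}A_n\le\gamma_0<\gamma_1\le\limsup_{n\to\infty}A_n. \tag{2}
$$

**Theorem B.** *Let $F$ satisfy the skew-product fluctuation law. Suppose that $\mathbb P\times\mathrm{Leb}$ is ergodic, meaning that it gives measure $0$ or $1$ to every measurable set $E$ with $F^{-1}E=E$. Then (2) holds $(\mathbb P\times\mathrm{Leb})$-almost everywhere.*

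In both cases the averages $A_n$ diverge $(\mathbb P\times\mathrm{Leb})$-almost everywhere. This is called *historical behavior*.

### Previous work

Historical behavior was obtained for particular skew products by Molinek [M], Ji–Molinek [JM], Bonifant–Milnor [BM] and Crovisier–Yang–Zhang [CYZ]. Aaronson–Thaler–Zweimüller [ATZ] obtained it for intermittent interval maps.

The general criteria above are due to Barrientos and Chavez [BC], and theirs are the only earlier proofs I know. Their proof of Theorem A passes through eight numbered statements [BC, §4], with the following steps.

1. The upper and lower time averages of each bounded observable are almost surely deterministic functions of $x$.
2. These functions are invariant under every finite word of fiber maps. This step intersects full-measure sets over all words and needs a countable alphabet.
3. For monotone observables, the functions are monotone, then locally constant, then constant.
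4. This result is applied to two indicator functions to obtain an occupation-time condition, and again to the identity to obtain (2).

Their proof of Theorem B goes through a third, "fiberwise" fluctuation law and a second occupation-time condition [BC, §§3, 5].

### What is new

Section 2 obtains both theorems by showing that one invariant set has full measure. Theorem B is then immediate. For Theorem A, steps 1–3 are replaced by evaluating one mean-value identity at one point, and the second application in step 4 disappears. The fiberwise law and the countability of the alphabet are not needed.

Section 3 proves the following stronger result. It is not used in the proofs of Theorems A and B.

**Theorem C.** *Assume (H1), the pointwise fluctuation law, and one of the following.*

*(a) $F$ is one-step and satisfies (H0) and (H2).*

*(b) $F$ is one-step, and for some $x\in(0,1)$ the orbit $(f^n_\omega(x))_n$ accumulates at both $0$ and $1$ with positive probability.*

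*(c) There is an increasing homeomorphism $\kappa:(0,1)\to\mathbb R$ with $\kappa(f_\omega(x))=\kappa(x)+\phi(\omega)$, where $\phi$ is not almost everywhere equal to $g\circ\tau-g$ for any measurable $g:\Omega\to\mathbb R$.*

*Then for almost every $\omega$, simultaneously for all $x\in(0,1)$:*

*(i) $e_n(K)\to0$ for every compact $K\subset(0,1)$;*

*(ii) the set of weak-$*$ limit points of $(e_n)$ is $\{(1-\lambda)\delta_0+\lambda\delta_1:0\le\lambda\le1\}$.*

*In particular, $\liminf A_n=0$ and $\limsup A_n=1$.*

Case (a) has exactly the hypotheses of Theorem A. In [BC, §6], conclusion (ii) is proved with (i) as an additional hypothesis, and (i) is then verified separately for the examples [BC, §8].

### Sources of the ideas

Combining a zero–one law with monotonicity is the idea of [BC]. Deroin–Kleptsyn–Navas–Parwani [DKNP, Proposition 4.2] treat the probability of a tail event as a monotone harmonic function, and bound it below by Fatou's lemma, to prove oscillation of symmetric random walks. Gordenko [G, §3] combines such functions with martingale convergence, as we do in case (b). Coates–Melbourne–Talebi [CMT] also deduce almost sure limit points from distributional information. The covering in Section 3 is the device of Kamae [K] and Katznelson–Weiss [KW].

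## 2. Proof of Theorems A and B

We show that
$$
\limsup_{n\to\infty}e_n(I_0)=\limsup_{n\to\infty}e_n(I_1)=1 \tag{3}
$$
almost everywhere, in the sense of the respective theorem. This gives (2), because
$$\gamma_1\,e_n(I_1)\le A_n\le 1-(1-\gamma_0)\,e_n(I_0).$$

The reflection $x\mapsto1-x$ preserves the hypotheses and exchanges the roles of $I_0$ and $I_1$. So it suffices to show, for each rational $\alpha\in(0,1)$, that the set
$$
E=\{(\omega,x):\ \limsup_{n}e_n^{\omega,x}(I_1)\ge\alpha\}
$$
has full measure in that sense.

Deleting finitely many points of an orbit does not change the upper limit. Hence $F^{-1}E=E$, and each section $E_x=\{\omega:(\omega,x)\in E\}$ is a tail event of $(f^n_\omega(x))_n$. If $\nu$ satisfies (1) with $i=1$, Fatou's lemma gives
$$
\nu(E)\ \ge\ \limsup_{n}\ \nu\{e_n(I_1)>\alpha\}\ >\ 0. \tag{4}
$$

**Theorem B.** Take $\nu=\mathbb P\times\mathrm{Leb}$ in (4). Ergodicity gives $\nu(E)=1$. ∎

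**Theorem A.** Put $h(x)=\mathbb P(E_x)$ for $x\in(0,1)$. Since $F^{-1}E=E$, conditioning on the first letter gives
$$
h(x)=\int h(f_a(x))\,dp(a). \tag{5}
$$
The function $h$ takes only the values $0$ and $1$ by (H0). It is nondecreasing by (H1), and it is not identically $0$ by (4).

If $h\not\equiv1$, there is therefore $c\in(0,1)$ with $h=0$ on $(0,c)$ and $h=1$ on $(c,1)$. By (H2), the integrand in (5) at $x=c$ takes each of the values $0$ and $1$ with positive probability. Thus $0<h(c)<1$, a contradiction. Hence $h\equiv1$. ∎

**Remark.** Each of (H0), (H1) and (H2) is needed. Identify $(0,1)$ with $\mathbb R$ by an increasing homeomorphism. Each example below satisfies the other two hypotheses. In each, orbits tend to $+\infty$ with positive probability from some points, and to $-\infty$ with positive probability from others. So the pointwise fluctuation law holds and (2) fails.

- *Without (H0).* Choose $y\mapsto2y$, $y\mapsto y+1$ and $y\mapsto y-1$ with equal probabilities, as in [G]. The orbit is $2^{D_n}(y+Z_n)$, where $D_n$ counts the doublings and $Z_n$ is a partial sum of an almost surely convergent series that does not depend on $y$.
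- *Without (H1).* Let $a=\pm1$ with $p(1)=2/3$. Put $f_a(y)=y+a$ for rational $y$ and $f_a(y)=y-a$ otherwise. Every orbit is a random walk, so (H0) holds by the Hewitt–Savage law.
- *Without (H2).* Use the single map $y\mapsto2y$.

## 3. Proof of Theorem C

### Step 1. For every $x\in(0,1)$, (3) holds almost surely

Each of the three cases is preserved by reflection, so we again need only show that $h\equiv1$, where $h(x)=\mathbb P(E_x)$. As before, $h$ is nondecreasing and not identically $0$. Case (a) was treated in Section 2.

*Case (b).* Take $x$ as in (b). By the invariance of $E$ and Lévy's martingale convergence theorem,
$$
h(f^n_\omega(x))=\mathbb P(E_x\mid\omega_0,\dots,\omega_{n-1})\longrightarrow\mathbf 1_{E_x}(\omega)\quad\text{almost surely.}
$$
Choose $\omega$ for which this convergence holds and the orbit accumulates at both endpoints. Then $h(0+)=h(1-)\in\{0,1\}$, so $h\equiv1$.

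*Case (c).* Consider the lower boundary of $E$,
$$
g(\omega)=\inf\{\kappa(x):x\in(0,1),\ (\omega,x)\in E\}\in[-\infty,+\infty].
$$
By (H1) the infimum may be taken over rational $x$, so $g$ is measurable. The invariance of $E$ gives $g\circ\tau=g+\phi$. By ergodicity, $g$ is almost surely finite, almost surely $+\infty$, or almost surely $-\infty$. The first alternative is excluded by (c), and the second by $h\not\equiv0$. The third gives $h\equiv1$.

### Step 2. Proof of (i)

Fix $v\in(\gamma_0,1)$ and $\varepsilon>0$. By (3) at the point $v$, the time
$$
R(\omega)=\min\{m\ge1:\ e_m^{\omega,v}((\gamma_0,1])\le\varepsilon\}
$$
is almost surely finite.

Fix $N\ge1$ and any orbit $x_j=f^j_\omega(x)$ with $x\in(0,1)$. Call $j$ *good* if $x_j\le v$ and $R(\tau^j\omega)\le N$. For good $j$, (H1) gives $x_{j+k}\le f^k_{\tau^j\omega}(v)$ for all $k\ge0$. So the orbit exceeds $\gamma_0$ for at most a fraction $\varepsilon$ of the times in the block $[j,j+R(\tau^j\omega))$.

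Cover the good times in $[0,n)$ by such blocks, starting each new block at the least good time not yet covered. These blocks are disjoint and lie in $[0,n+N)$. A time $j<n$ with $\gamma_0<x_j\le v$ either lies in one of the blocks or satisfies $R(\tau^j\omega)>N$. Therefore
$$
n\,e_n^{\omega,x}((\gamma_0,v])\le\varepsilon(n+N)+\#\{j<n:R(\tau^j\omega)>N\}.
$$
The right side does not depend on $x$. By Birkhoff's theorem for $\tau$, almost surely
$$
\limsup_{n}\ \sup_{x\in(0,1)}e_n^{\omega,x}((\gamma_0,v])\le\varepsilon+\mathbb P(R>N).
$$

Let $N\to\infty$, and then let $\varepsilon\to0$ along a sequence. We find that almost surely $e_n((\gamma_0,v])\to0$, uniformly in $x$. By reflection, the same holds for $[u,\gamma_1)$ whenever $u\in(0,\gamma_1)$. Since $\gamma_0<\gamma_1$, these two intervals cover $[u,v]$. Taking all rational $u$ and $v$ proves (i).

### Step 3. Proof of (ii)

For almost every $\omega$, (3) holds at every rational $x\in(0,1)$. It then holds at every $x\in(0,1)$, because $e_n(I_1)$ is nondecreasing in $x$ and $e_n(I_0)$ is nonincreasing in $x$.

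Take an orbit satisfying (3) and (i), and put $s_n=e_n(I_1)$. By (i),
$$e_n-\big((1-s_n)\delta_0+s_n\delta_1\big)\to0$$
in the weak-$*$ topology. By (3) and the disjointness of $I_0$ and $I_1$, we have $\liminf s_n=0$ and $\limsup s_n=1$. Since $|s_{n+1}-s_n|\le1/(n+1)$, the limit points of $(s_n)$ fill $[0,1]$. This proves (ii). ∎

The last paragraph uses only (3) and (i). It therefore also proves the limit-set proposition of [BC] in the setting of Theorem B, where (i) remains a hypothesis.

## 4. The random-walk and skew-flow examples

Theorem C also shortens the principal applications in [BC]. Say that a real process $(S_n)$ satisfies the *invariance principle* if the polygonal paths through the points $(j/n,S_j/\sqrt n)$, $0\le j\le n$, converge in law in $C[0,1]$ to a positive multiple of Brownian motion.

**Corollary D.** *Assume (H1). The conclusions of Theorem C hold in each of the following cases.*

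1. *$F$ is one-step, and for some nondecreasing $\kappa:(0,1)\to\mathbb R$ and some $x\in(0,1)$, the increments of $\kappa(f^n_\omega(x))$ are i.i.d. with mean zero and positive finite variance.*
2. *$\kappa(f_\omega(x))=\kappa(x)+\phi(\omega)$ for an increasing homeomorphism $\kappa:(0,1)\to\mathbb R$, and the Birkhoff sums of $\phi$ satisfy the invariance principle.*

*Proof.* In case 2, fix any $x\in(0,1)$. In both cases $S_n=\kappa(f^n_\omega(x))-\kappa(x)$ satisfies the invariance principle; in case 1 this is Donsker's theorem.

Given $\alpha\in(0,1)$, choose $0<\delta<1-\alpha$. The paths that exceed $1$ throughout $[\delta,1]$ form an open set of positive measure for the limit law. So for large $n$, with probability bounded away from zero, $S_j>\sqrt n$ whenever $\delta n\le j\le n$. For large $n$ this forces $f^j_\omega(x)>\gamma_1$ at those times, and hence $e_n(I_1)>\alpha$. The same argument applies to $I_0$. Thus the pointwise fluctuation law holds.

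In case 1, the law of the iterated logarithm shows that $S_n$ is almost surely unbounded above and below. Since $\kappa$ is finite and nondecreasing, (b) holds. In case 2, an identity $\phi=g\circ\tau-g$ would give $S_n/\sqrt n\to0$ in probability, so (c) holds. ∎

Case 1 covers the three one-step families of [BC], with no need to verify tail triviality:

- For the maps with zero Schwarzian derivative, take $\kappa(x)=\log\frac{x}{1-x}$.
- For the $T^\Psi$-transformations, work between consecutive fixed points of $T$, and let $\kappa$ number the fundamental domains from left to right.
- For the coupled random walks, let $\kappa(x)$ be the index of the cell containing $x$.

Case 2 covers their skew-flows between consecutive equilibria, with $\kappa$ equal to the flow time up to sign. There the base is a mixing subshift of finite type, or a mixing hyperbolic basic set coded by one, and it carries a Hölder Gibbs measure. The function $\phi$ is Hölder, has mean zero and is not an $L^2$ coboundary. For such $\phi$ the asymptotic variance is positive [PP, Chapter 4] and the invariance principle holds [DP]. The circle extensions, Fourier analysis and circle-valued Livšic theory used in [BC, §8] to obtain (i) are replaced by Step 2 above.

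## References

[ATZ] J. Aaronson, M. Thaler, R. Zweimüller, *Occupation times of sets of infinite measure for ergodic transformations*, Ergodic Theory Dynam. Systems 25 (2005), 959–976.

[BC] P. G. Barrientos, R. R. Chavez, *Historical behavior of skew products and arcsine laws*, arXiv:2501.00266.

[BM] A. Bonifant, J. Milnor, *Schwarzian derivatives and cylinder maps*, Fields Inst. Commun. 53 (2008), 1–21.

[CMT] D. Coates, I. Melbourne, A. Talebi, *Natural measures and statistical properties of non-statistical maps with multiple neutral fixed points*, arXiv:2407.07286.

[CYZ] S. Crovisier, D. Yang, J. Zhang, *Empirical measures of partially hyperbolic attractors*, Comm. Math. Phys. 375 (2020), 725–764.

[DKNP] B. Deroin, V. Kleptsyn, A. Navas, K. Parwani, *Symmetric random walks on* $\mathrm{Homeo}^+(\mathbf R)$, Ann. Probab. 41 (2013), 2066–2089.

[DP] M. Denker, W. Philipp, *Approximation by Brownian motion for Gibbs measures and flows under a function*, Ergodic Theory Dynam. Systems 4 (1984), 541–552.

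[G] A. Gordenko, *Random dynamical systems on a real line*, arXiv:2009.14686.

[JM] C. Ji, D. Molinek, *Asymptotic physical measures for nearly Brownian skew products*, Ergodic Theory Dynam. Systems 20 (2000), 473–481.

[K] T. Kamae, *A simple proof of the ergodic theorem using nonstandard analysis*, Israel J. Math. 42 (1982), 284–290.

[KW] Y. Katznelson, B. Weiss, *A simple proof of some ergodic theorems*, Israel J. Math. 42 (1982), 291–296.

[M] D. K. Molinek, *Asymptotic measures for skew products of Bernoulli shifts with generalized north pole–south pole diffeomorphisms*, Trans. Amer. Math. Soc. 345 (1994), 263–291.

[PP] W. Parry, M. Pollicott, *Zeta functions and the periodic orbit structure of hyperbolic dynamics*, Astérisque 187–188 (1990).
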